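\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A Subexponential Exact Algorithm for\\ Euclidean Steiner Tree in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact algorithm for \textsc{Euclidean Steiner Tree} in the plane that runs in $2^{O(\sqrt{n\log U})}$ time on a real RAM when the $n$ terminals have integer coordinates between $0$ and $U$. This is $2^{O(\sqrt{n\log n})}$ for polynomially bounded coordinates, and it is subexponential whenever $\log U=o(n)$. To our knowledge, the best previous worst-case bound was the $2^{O(n)}$ bound of Smith from 1992. For arbitrary real coordinates we obtain a $(1+\eps)$-approximation in $2^{O(\sqrt{n\log(n/\eps)})}$ time.

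We first confine the Steiner points to a set of $m=U^{O(1)}$ candidates. We then separate an optimal tree by classes of about $\log m$ vertices, chosen so that a whole class is as cheap to guess as one Steiner point.
\end{abstract}

\section{Introduction}

Several NP-hard problems on $n$ points in the plane can be solved exactly in time exponential in roughly $\sqrt n$. For instance, \textsc{Euclidean TSP} takes $2^{O(\sqrt n)}$ time~\cite{BBKK} and \textsc{Rectilinear Steiner Tree} takes $n^{O(\sqrt n)}$ time~\cite{Smith,FKLPS}. Such algorithms cut an optimal solution in $O(\sqrt n)$ places and try all possibilities for what happens there. One of the oldest problems of this kind, \textsc{Euclidean Steiner Tree}, has so far had no subexponential exact algorithm. The goal of this paper is to give one for terminals with integer coordinates.

In \textsc{Euclidean Steiner Tree} we are given a set $P$ of $n$ \emph{terminals} in the plane, and we want a shortest connected set containing $P$. Such a set is a tree of line segments, called a \emph{Steiner minimal tree}. Its vertices outside $P$ are called \emph{Steiner points}. The problem is NP-hard, already for polynomially bounded integer coordinates~\cite{GGJ}. Melzak~\cite{Melzak} gave the first finite algorithm, which enumerates tree topologies. Smith~\cite{Smith} showed that $2^{O(n)}$ time suffices on a real RAM, and that a $(1+\eps)$-approximation can be found in $(n/\eps)^{O(\sqrt n)}$ time. Exact solvers now handle very large instances in practice~\cite{GeoSteiner}, but we know of no improvement to the worst-case bound for the exact problem.

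Approximation is much better understood. Arora~\cite{Arora} and Mitchell~\cite{Mitchell} gave polynomial-time approximation schemes, the dependence on $\eps$ has been reduced to $2^{O(1/\eps)}$~\cite{KNW}, and Bartlmae~\cite{Bartlmae} recently proved conditional lower bounds for such schemes. These algorithms do not yield fast exact ones. The length of a tree is a sum of square roots, and the known lower bounds on the gap between two such sums are doubly exponentially small.

The obstacle to a separator approach is that a Steiner point can depend on many distant terminals. Thus it is not clear which possibilities to try where a separator cuts the tree. Even with a list of $m$ possible Steiner points, each cut edge costs $\log m$ bits to guess, which leads to time $m^{O(\sqrt n)}$. We address these two issues in reverse order.

\paragraph*{Our first contribution: a separator framework for trees with candidate Steiner points}
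In \textsc{Discrete Steiner Tree} we are also given a set $X\supseteq P$ of $m$ \emph{candidates}, and all vertices of the tree must come from $X$. We show that the factor $\log m$ can be moved under the square root.

\begin{theorem}\label{thm:discrete}
Let $P\subseteq X$ be planar point sets with $|P|=n$ and $|X|=m$, and suppose that all distances between terminals lie in $[1,\Phi]$, where $\Phi\ge2$. Then \textsc{Discrete Steiner Tree} can be solved deterministically in $2^{O(\sqrt{n\log m})}\cdot(m\log\Phi)^{O(1)}$ time on a real RAM.
\end{theorem}

The guiding idea comes from the framework of de~Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden~\cite{BBKMZ} for geometric intersection graphs. They group vertices into classes, charge each class the logarithm of the number of ways in which a solution can interact with it, and decompose the graph obtained by contracting the classes. Their classes are cliques, or unions of a few cliques, in the input graph. Ours are connected pieces of the \emph{unknown optimal tree}, overlaid with a minimum spanning tree of the terminals.

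A class has at most $B=\lceil\log m\rceil$ vertices. The optimal tree leaves it in $O(1)$ places, which cost $O(B)$ bits to guess. We show that the terminals in and around the class also cost only $O(B)$ bits in total, rather than $\log n$ bits each. The contracted graph is planar and has $O(n/B)$ nodes. Hence it has separators of $O(\sqrt{n/B})$ classes, and these cost $O(\sqrt{nB})$ bits.

Overlaying an optimal solution with a known one is an idea of Klein and Marx~\cite{KM}. It was applied to Steiner trees by Fomin et al.~\cite{FKLPS}, and by Marx, Pilipczuk and Pilipczuk~\cite{MPP}. The latter solve \textsc{Steiner Tree} in $W\cdot N^{O(\sqrt k)}$ time in a planar graph with $N$ vertices, $k$ terminals and integer weights at most $W$. For general weighted graphs, Hajiaghayi and Mittal~\cite{HM} recently obtained a running time that is subexponential in the number of vertices. In our setting that number would be $m$, which is far larger than $n$.

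\paragraph*{Our second contribution: exact Steiner minimal trees for integer terminals}
In the rectilinear problem, the Steiner points can be taken from the Hanan grid~\cite{Hanan}. We show that for terminals in $\{0,\dots,U\}^2$ the Euclidean problem has a candidate set of size $U^{O(1)}$. The reason is that the auxiliary points in Melzak's construction are sums of terminals multiplied by sixth roots of unity. This linear structure is classical, see~\cite{GP,HW}. What we add is the observation that these sums take few values on integer input. Together with Theorem~\ref{thm:discrete} this gives our main result.

\begin{theorem}\label{thm:main}
Let $U\ge2$. A Steiner minimal tree for $n$ terminals in $\{0,\dots,U\}^2$ can be computed deterministically in $2^{O(\sqrt{n\log U})}$ time on a real RAM.
\end{theorem}

\begin{remark}
Our real RAM has arithmetic operations, comparisons and square roots. Exact real arithmetic is essential only for comparing sums of edge lengths. On a Turing machine we get within an additive $2^{-b}$ of the optimum at the price of a factor polynomial in $b$; see Corollary~\ref{cor:bits}.
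\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Coordinates & Guarantee & Smith~\cite{Smith} & This paper\\
\hline
integers up to $n^{O(1)}$ & exact & $2^{O(n)}$ & $2^{O(\sqrt{n\log n})}$\\
integers up to $U\le 2^n$ & exact & $2^{O(n)}$ & $2^{O(\sqrt{n\log U})}$\\
arbitrary reals & $1+\eps$ & $2^{O(\sqrt n\,\log(n/\eps))}$ & $2^{O(\sqrt{n\log(n/\eps)})}$\\
\hline
\end{tabular}
\caption{Running times on a real RAM. In the last row, the scheme of~\cite{KNW} remains faster when $\eps$ is large, for instance when $\eps\ge 1/\sqrt n$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our bounds. They do not improve on Smith's exact algorithm when the coordinates have $\Omega(n)$ bits. Some dependence on the precision is to be expected, since Rubinstein, Thomas and Wormald~\cite{RTW} encode \textsc{Subset Sum} in instances whose terminals lie on just two parallel lines. We prove no lower bound. In particular we claim no optimality under the Exponential Time Hypothesis, of which refutations have recently been announced (see~\cite{Bartlmae,HM}).

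\section{The algorithmic framework}

In this section we prove Theorem~\ref{thm:discrete}. Let $n\ge2$ and $B:=\lceil\log m\rceil$. Logarithms are binary, so $n\le m\le 2^B$. A \emph{network} is a set $E$ of segments with endpoints in $X$. We regard it as the graph $(X,E)$, so crossings create no connections. For any $S\subseteq X$, the algorithm of Dreyfus and Wagner~\cite{DW} finds a shortest network connecting $S$ in $3^{|S|}m^{O(1)}$ time. If $B>n$, this solves the problem in $m^{O(1)}$ time. We therefore assume $B\le n$.

We work with two trees. The first is a Euclidean minimum spanning tree $M$ of $P$, which the algorithm computes. The second is an optimal solution $T$ with as few edges as possible, which appears only in the analysis. A non-terminal vertex of $T$ of degree one or two could be deleted or bypassed, so $T$ has at most $2n-2$ vertices. By optimality, $T$ is a minimum spanning tree of its own vertex set. We use the standard facts that a Euclidean minimum spanning tree has maximum degree at most six, and that two of its edges can meet only in a common endpoint.

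\subsection{Covering the plane by few regions}

We start with a packing property, which applies to both $M$ and $T$. It is closely related to the diamond property of Gilbert and Pollak~\cite{GP}.

\begin{lemma}\label{lem:packing}
Let $\rho>0$. In a Euclidean minimum spanning tree, only $O(1)$ edges of length at least $\rho$ meet any given disk of radius $8\rho$.
\end{lemma}

\begin{proof}
On each such edge choose a point at distance at least $\rho/2$ from both endpoints and at most $\rho/2$ from the disk. Cover the concentric disk of radius $9\rho$ by $O(1)$ squares of diameter less than $\rho/2$. Divide the directions of lines into three intervals of angle $\pi/3$. It suffices to show that no two edges have their chosen points in the same square and their directions in the same interval.

Suppose $uv$ and $u'v'$ are two such edges, with chosen points $y$ and $y'$, and let $|uv|\ge|u'v'|$. Name the endpoints so that $v-u$ and $v'-u'$ make an angle of at most $\pi/3$. The vectors $u-y$ and $u'-y'$ make the same angle, and both have length at most $|uv|-\rho/2$. Hence so does their difference, and
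\[
|uu'|\le |uv|-\rho/2+|yy'|<|uv|.
\]
In the same way $|vv'|<|uv|$. Deleting $uv$ separates $u$ from $v$ but leaves $u'$ and $v'$ connected. So one of $uu'$ and $vv'$ reconnects the tree, which contradicts minimality.
\end{proof}

We need a way to name a connected piece of $T\cup M$ using a constant number of bits per vertex. The next lemma provides a suitable coordinate system. Its proof uses nested nets, as in~\cite{HPM}, and compresses empty ranges of scales, as is done for quadtrees~\cite{BEG}.

\begin{lemma}\label{lem:regions}
There is a family $\cZ$ of $O(n)$ closed sets, called regions, that covers the plane and has the following properties.
\begin{enumerate}
\item[(i)] Each region intersects $O(1)$ other regions.
\item[(ii)] The intersection of a region and a segment consists of $O(1)$ closed intervals, which may be points.
\item[(iii)] Each region meets $O(1)$ edges of $M$.
\item[(iv)] There are $O(n)$ pairs $(e,Z)$ such that the edge $e$ of $T$ meets the region $Z$.
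\end{enumerate}
The regions depend only on $P$. The regions, their intersection graph, and the edges of $M$ meeting each region can be computed in $(n\log\Phi)^{O(1)}$ time.
\end{lemma}

\noindent We prove the lemma in three steps.

\paragraph*{Step 1: Defining the regions.}
Let $N_{-1}:=N_0:=P$. For $\ell\ge1$, let $N_\ell$ be a maximal subset of $N_{\ell-1}$ whose points have pairwise distance at least $2^\ell$. By maximality and induction, every terminal is within distance $2^{\ell+1}$ of $N_\ell$. A disk of radius $O(2^\ell)$ contains $O(1)$ points of $N_\ell$. Once $2^\ell>\Phi$, the set $N_\ell$ is a single point.

A \emph{site} is a pair $(p,\ell)$ with $p\in N_\ell$, and $\ell$ is its \emph{level}. For each site define
\[
W(p,\ell):=\begin{cases}
\{x:|xp|\le4\}&\text{if }\ell=-1,\\
\{x:|xp|\le 2^{\ell+3}\text{ and }\dist(x,N_\ell)\ge2^{\ell+2}\}&\text{if }\ell\ge0.
\end{cases}
\]
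Every $x\in W(p,\ell)$ satisfies
\begin{equation}\label{eq:scale}
\dist(x,P)\le 2^{\ell+3},\qquad\text{and}\qquad \dist(x,P)\ge2^{\ell+1}\ \text{ if }\ell\ge0 .
\end{equation}
These sets cover the plane. Indeed, if $\dist(x,P)\le4$, then $x$ lies in a set of level $-1$. Otherwise, let $\ell\ge0$ be the largest level with $\dist(x,N_\ell)\ge2^{\ell+2}$. Then some $p\in N_{\ell+1}\subseteq N_\ell$ has $|xp|<2^{\ell+3}$, so $x\in W(p,\ell)$.

Call a site $(p,\ell)$ \emph{crowded} if $\ell=-1$ or if another point of $N_\ell$ lies within distance $2^{\ell+6}$ of $p$. If $(p,\ell)$ is not crowded, then $W(p,\ell)$ is the annulus $2^{\ell+2}\le|xp|\le2^{\ell+3}$. For a crowded site $(p,i)$, let $i^*\ge i$ be the largest level such that $(p,i+1),\dots,(p,i^*)$ are all sites and none of them is crowded. We allow $i^*=\infty$. The \emph{region} of $(p,i)$ is
\[
Z(p,i):=\bigcup_{i\le\ell\le i^*}W(p,\ell).
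\]
Every site contributes to exactly one region, so the regions cover the plane. The set $W(p,i)$ is a closed disk with $O(1)$ open disks removed. If $i^*>i$, the other sets together form the annulus $2^{i+3}\le|xp|\le2^{i^*+3}$. Thus each region is closed and is described by $O(1)$ circles. This gives (ii). It also gives the time bound, since crowded sites have level $O(\log\Phi)$ and each intersection test takes constant time.

\paragraph*{Step 2: Counting regions and their neighbors.}
There are $n$ sites of level $-1$. Let $(p,\ell)$ be crowded with $\ell\ge0$, and let $q\in N_\ell\setminus\{p\}$ satisfy $|pq|\le2^{\ell+6}$. One of $p$ and $q$, call it $z$, is not in $N_{\ell+7}$. Charge $(p,\ell)$ to $z$. A terminal $z$ is charged only for the seven last levels $\ell$ with $z\in N_\ell$, and for each of them only by points of $N_\ell$ within distance $2^{\ell+6}$. Hence there are $O(n)$ regions.

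Now suppose that two distinct regions $Z(p,i)$ and $Z(q,j)$ intersect. Then $W(p,\ell)$ meets $W(q,\ell')$ for some $\ell\in[i,i^*]$ and $\ell'\in[j,j^*]$. By~\eqref{eq:scale} we have $|\ell-\ell'|\le2$.

If $p=q$, then $[i,i^*]$ and $[j,j^*]$ are disjoint intervals of levels at distance at most two. This leaves at most four choices for $j$.

If $p\ne q$, let $k:=\min(\ell,\ell')$. Both points lie in $N_k$, and $|pq|\le2^{k+3}+2^{k+5}\le2^{k+6}$. So $(p,k)$ and $(q,k)$ are crowded. Since $i$ is the last crowded level of $p$ up to $\ell$, we get $k\le i\le k+2$. Likewise $k\le j\le k+2$. Hence $|i-j|\le2$, and $q$ is a point of $N_j$ within distance $2^{j+6}$ of $p$. This leaves $O(1)$ choices for $(q,j)$, which proves (i).

\paragraph*{Step 3: Counting incidences with edges.}
Say that a point $x$ is \emph{attached} to the site $(p,\ell)$ if $|xp|\le9\cdot2^\ell$ and, in addition, $\ell=-1$ or $\dist(x,P)\ge2^\ell$. For $\ell\ge0$ this forces $2^\ell\le\dist(x,P)\le9\cdot2^\ell$. So each point is attached to sites of $O(1)$ levels, and therefore to $O(1)$ sites.

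Fix a region $Z(p,i)$. We claim that all but $O(1)$ of the edges of $T$ and $M$ that meet it have a non-terminal endpoint attached to a site $(p,\ell)$ with $i\le\ell\le i^*$. Let $e$ be an edge that meets the region.

First suppose that $e$ meets $W(p,\ell)$ for a finite $\ell\in\{i,i^*\}$. By Lemma~\ref{lem:packing}, only $O(1)$ such edges have length at least $2^\ell$. If $e$ is shorter, then both its endpoints are attached to $(p,\ell)$ by~\eqref{eq:scale}. For $\ell\ge0$ neither endpoint is a terminal. For $\ell=-1$ at most one is, because $e$ is shorter than $1/2$.

Otherwise $e$ meets the annulus of $Z(p,i)$ but not its outer circle, which (if it exists) lies in $W(p,i^*)$. So the endpoint of $e$ farther from $p$ lies in the annulus, and thus in some $W(p,\ell)$ with $i<\ell\le i^*$. By~\eqref{eq:scale}, this endpoint is a non-terminal attached to $(p,\ell)$. This proves the claim.

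The edges of $M$ have no non-terminal endpoints, which gives (iii). The tree $T$ has $O(n)$ edges and each endpoint is attached to $O(1)$ sites, which gives (iv). This completes the proof of Lemma~\ref{lem:regions}.\qed

\subsection{Partitioning the overlay into classes}

We turn the point set $T\cup M$ into a plane graph $H$, the \emph{overlay}. Its vertices are
\begin{itemize}
\item the vertices of $T$, which include the terminals;
\item the points where an edge of $T$ meets an edge of $M$ in a single point; and
\item the endpoints of the intervals forming $e\cap Z$, for every edge $e$ of $T$ or $M$ and every region $Z$.
\end{itemize}
Its edges are the segments into which these vertices cut $T\cup M$. If an edge of $T$ and an edge of $M$ overlap in a segment, then the ends of that segment are vertices of the first kind, and the shared segments occur only once in $H$.

The graph $H$ is connected and has maximum degree at most $12$. It has $O(n)$ vertices. For the second kind, note that each such point lies in a region and apply Lemma~\ref{lem:regions}(iii) and (iv). For the third kind, apply (ii)--(iv). Moreover, every edge of $H$ is contained in a region, namely in any region that contains its midpoint.

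The edges of $T$ correspond to edge-disjoint paths in $H$, which together form a subtree. Extend this subtree to a spanning tree $H_0$ of $H$. A \emph{patch} is a set of at most $B$ regions that is connected in the intersection graph of $\cZ$. The next lemma uses a standard way of cutting up a tree; see~\cite{Frederickson}.

\begin{lemma}\label{lem:classes}
There is a partition $\cP$ of the vertices of $H$ into $O(n/B)$ classes such that each class $K$
\begin{enumerate}
\item[(i)] has at most $B$ vertices and induces a subtree of $H_0$,
\item[(ii)] is left by at most $12$ edges of $H_0$, and
\item[(iii)] is covered by the regions of a patch.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $H_0$. As long as more than $B$ vertices remain, mark a lowest vertex whose remaining subtree has more than $B$ vertices, and remove that subtree. This marks $O(n/B)$ vertices. Deleting them from $H_0$ leaves components with at most $B$ vertices. Also mark the root, and then the lowest common ancestor of every two marked vertices. The last step at most doubles the number of marked vertices, and it makes the marked set closed under lowest common ancestors.

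The classes are the marked vertices, as singletons, and the components of $H_0$ that remain when they are deleted. The degree is at most $12$, so there are $O(n/B)$ classes. Property (i) is clear, and so is (ii) for a marked vertex. A component has one edge to the parent of its top vertex. It has at most one edge to a marked child, since the lowest common ancestor of two such children would lie in the component. This proves (ii).

For (iii), choose for each edge of $H_0[K]$ a region that contains it. Regions chosen for edges with a common vertex intersect, so the chosen regions form a patch. If $K$ is a singleton, take any region containing it.
\end{proof}

\subsection{From the contracted graph to a small family of terminal sets}

Let $H_\cP$ be the graph obtained from $H$ by contracting every class. A set $\cA\subseteq\cP$ is \emph{$g$-guarded} if there are at most $g$ classes, its \emph{guards}, such that every edge of $H_\cP$ leaving $\cA$ has an end at a guard. Every singleton is $1$-guarded.

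\begin{lemma}\label{lem:hierarchy}
There is an absolute constant $c\ge1$ such that $|\cP|\le cn$ and the following holds for $g:=\lceil c\sqrt{n/B}\,\rceil$. There is a family $\cH$ of nonempty $g$-guarded sets with $\cP\in\cH$, in which every member with more than one class is the disjoint union of two members.
\end{lemma}

\begin{proof}
The graph $H_\cP$ is planar and has $O(n/B)$ nodes, so it has treewidth $O(\sqrt{n/B})$. Take a nice tree decomposition of this width whose root and leaves have empty bags; see~\cite[Chapter~7]{book}. For a node $s$ of the decomposition, let $\cA_s$ consist of the classes that occur in the subtree of $s$ but not in the bag of $s$. The bag of $s$ is a set of guards for $\cA_s$.

At a leaf, $\cA_s$ is empty, and at the root it equals $\cP$. It is unchanged at an introduce node and gains one class at a forget node. At a join node it is the disjoint union of the sets of the two children. So we can let $\cH$ consist of all singletons and all nonempty sets $\cA_s$.
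\end{proof}

We fix this value of $g$. Since $B\le n$, we have $gB=O(\sqrt{nB})$.

The algorithm does not know $\cP$ or $\cH$. It can, however, list a small family that contains the terminal set of every $g$-guarded set. Say that an edge is \emph{cut} by a set of points if exactly one of its endpoints is in the set. Let $\cF$ be the family of all $A\subseteq P$ for which there are at most $g$ patches such that every edge of $M$ cut by $A$ meets a region of one of these patches.

\begin{lemma}\label{lem:family}
The family $\cF$ has $2^{O(gB)}$ members. Given the output of Lemma~\ref{lem:regions}, it can be listed in $2^{O(gB)}$ time.
\end{lemma}

\begin{proof}
A patch is the set of regions visited by a walk with fewer than $2B$ steps in the intersection graph of $\cZ$. This graph has $O(n)$ nodes and bounded degree, and $n\le2^B$. So there are $2^{O(B)}$ patches, and $2^{O(gB)}$ ways to choose at most $g$ of them. By Lemma~\ref{lem:regions}(iii), the chosen regions meet $O(gB)$ edges of $M$. There are $2^{O(gB)}$ ways to select which of these are cut. As $M$ is a spanning tree of $P$, the cut edges determine $A$ up to complementation.
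\end{proof}

For $\cA\subseteq\cP$, let $V_\cA$ be the set of vertices of $T$ that lie in classes of $\cA$, and let $P_\cA:=P\cap V_\cA$.

\begin{lemma}\label{lem:interface}
If $\cA$ is $h$-guarded with $h\le g$, then $V_\cA$ cuts at most $12h$ edges of $T$, and $P_\cA\in\cF$.
\end{lemma}

\begin{proof}
An edge of $T$ cut by $V_\cA$ corresponds to a path in $H_0$ from a class in $\cA$ to a class outside $\cA$. This path contains an edge of $H_0$ that leaves a guard. The paths are edge-disjoint, so the first claim follows from Lemma~\ref{lem:classes}(ii).

Similarly, an edge of $M$ cut by $P_\cA$ corresponds to a path in $H$ that contains a vertex of a guard. Hence it meets a region of the patch that covers this guard.
\end{proof}

\subsection{The dynamic program}

Fix a terminal $t$. A \emph{state} is a triple $(A,Y,\pi)$, where $A\in\cF$, the set $Y\subseteq X$ contains $t$ and has at most $24g+1$ points, and $\pi$ is a partition of $Y$. A network \emph{realizes} this state if
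\begin{itemize}
\item any two points in the same block of $\pi$ are connected in the network, and
\item every terminal in $A$ is connected in the network to some point of $Y$.
\end{itemize}
Here every point counts as connected to itself. The number of states is $|\cF|\cdot m^{O(g)}\cdot g^{O(g)}=2^{O(gB)}$, because $\log g=O(B)$.

The algorithm keeps a table with at most one network for each state. To \emph{offer} a network means to store it for every state that it realizes, unless a network of at most the same length is already stored there. The algorithm is as follows.
\begin{enumerate}
\item Offer the empty network. For every $A\in\cF$ with $|A|\le B$ and every $Y'\subseteq X$ with $|Y'|\le25$, compute a shortest network connecting $A\cup Y'$ with the Dreyfus--Wagner algorithm, and offer it.
\item Perform $\lceil cn\rceil$ rounds. In each round, offer the union of every two networks that were stored at the start of the round.
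\item Return the network stored for the state $(P,\{t\},\{\{t\}\})$.
\end{enumerate}

To analyze it, root $T$ at $t$. For $\cA\in\cH$, let $E_\cA$ consist of the edges from the vertices of $V_\cA\setminus\{t\}$ to their parents. Let $Y_\cA$ consist of $t$ and both endpoints of every edge of $T$ cut by $V_\cA$. Let $\pi_\cA$ be the partition of $Y_\cA$ according to the components of the network $E_\cA$. By Lemma~\ref{lem:interface}, the triple $\sigma_\cA:=(P_\cA,Y_\cA,\pi_\cA)$ is a state.

\begin{lemma}\label{lem:merge}
Let $\cA\in\cH$ be the disjoint union of $\cA_1,\cA_2\in\cH$. If networks $E_1'$ and $E_2'$ realize $\sigma_{\cA_1}$ and $\sigma_{\cA_2}$, then $E_1'\cup E_2'$ realizes $\sigma_\cA$.
\end{lemma}

\begin{proof}
We write $V_i,E_i,Y_i,\pi_i$ for the objects that belong to $\cA_i$. An edge cut by $V_\cA$ is cut by $V_1$ or by $V_2$, so $Y_\cA\subseteq Y_1\cup Y_2$.

Consider an endpoint $v$ of an edge of $E_1$, and suppose that $v\notin Y_1$. Then $v\ne t$, and $v$ and all its neighbors in $T$ lie in $V_1$. So $v$ is not in $Y_2$ and is not incident to an edge of $E_2$. The same holds with the indices exchanged.

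Now take a path in $E_\cA=E_1\cup E_2$ between two points of $Y_1\cup Y_2$, and split it into maximal subpaths within $E_1$ or within $E_2$. By the previous paragraph, a subpath within $E_i$ has both ends in $Y_i$. These ends lie in one block of $\pi_i$, so they are connected in $E_i'$. Thus
\begin{equation}\label{eq:connected}
\text{points of $Y_1\cup Y_2$ that are connected in $E_\cA$ are connected in $E_1'\cup E_2'$.}
\end{equation}
In particular, this applies to any two points in the same block of $\pi_\cA$.

A terminal in $P_\cA$ is connected in $E_1'\cup E_2'$ to some $y\in Y_1\cup Y_2$. If $y\notin V_\cA$, then $y=t$ or $y$ is an endpoint of an edge cut by $V_\cA$, so $y\in Y_\cA$. If $y\in V_\cA$, follow parent edges from $y$ until reaching $t$ or leaving $V_\cA$. This is a path in $E_\cA$ that ends in $Y_\cA$. By~\eqref{eq:connected}, $y$ is connected to a point of $Y_\cA$ in $E_1'\cup E_2'$ as well.
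\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We show by induction on $|\cA|$ that for every $\cA\in\cH$, after $|\cA|-1$ rounds the table holds a network for $\sigma_\cA$ that is no longer than $E_\cA$.

Let $\cA=\{K\}$. If $V_\cA$ is empty, then the empty network realizes $\sigma_\cA$. Otherwise $V_\cA$ induces a subtree of $T$, because $K$ induces a subtree of $H_0$ and $H_0$ contains the subdivided tree $T$. So $E_\cA$ is the edge set of a subtree $T_K$ of $T$ that contains $V_\cA$ and whose top vertex is in $Y_\cA$. Let $Y'$ be the set of points of $Y_\cA$ in $T_K$. The blocks of $\pi_\cA$ are $Y'$ and singletons. We have $|P_\cA|\le B$, and Lemma~\ref{lem:interface} with $h=1$ gives $|Y'|\le25$. Hence Step~1 offers a shortest network connecting $P_\cA\cup Y'$. This network realizes $\sigma_\cA$ and is no longer than $T_K$.

If $|\cA|>1$, write $\cA$ as the disjoint union of $\cA_1,\cA_2\in\cH$. The set $E_\cA$ is the disjoint union of $E_{\cA_1}$ and $E_{\cA_2}$. So the claim follows from the induction hypothesis and Lemma~\ref{lem:merge}.

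We have $\sigma_\cP=(P,\{t\},\{\{t\}\})$ and $E_\cP=T$. The algorithm therefore returns a network that connects all terminals and is no longer than $T$.

Computing $M$ and the regions takes $(n\log\Phi)^{O(1)}$ time. Each call of the Dreyfus--Wagner algorithm takes $2^{O(B)}$ time. The remaining work is polynomial in $m$ and in the number of states, which is $2^{O(gB)}=2^{O(\sqrt{n\log m})}$.
\end{proof}

\begin{remark}\label{rem:weights}
Suppose that the algorithm still computes $M$ and $\cF$ from the geometry, but compares networks by some other nonnegative weights on the segments. The same proof shows that it returns a network connecting $P$ whose weight is at most the weight of $T$.
\end{remark}

\section{Applying the framework}

We identify the plane with $\mathbb{C}$ and put $\zeta:=e^{\mathrm{i}\pi/3}$. Thus $\zeta+\zeta^{-1}=1$ and $\zeta^2=\zeta-1$. We use the classical facts that a Steiner minimal tree exists, and that each of its Steiner points has exactly three edges, which meet at angles of $2\pi/3$~\cite{GP}.

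\subsection{Candidate Steiner points}

\begin{lemma}\label{lem:candidates}
For every set $P$ of $n$ terminals there is a set $X$ of at most $n+7^{3n}$ points that contains the vertices of every Steiner minimal tree for $P$. If $P\subseteq\{0,\dots,U\}^2$, there is also such a set with at most $n+(2nU+1)^{12}$ points. Each set can be computed in time polynomial in the stated bound.
\end{lemma}

\begin{proof}
Fix a Steiner minimal tree. Consider an edge directed from $a$ to $b$, with unit direction $d$. Its \emph{branch} consists of the edge itself and of everything that can be reached beyond $b$, stopping at the first terminal on each path. If $b$ is a terminal, the branch is just the edge. Let $\lambda$ be the total length of the branch, and define
\[
q(a,b):=a+\lambda d .
\]
We claim that $q(a,b)=\sum_z\zeta^{k_z}z$ for some integers $k_z$, where $z$ ranges over the terminals at which the branch stops.

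If $b$ is a terminal, then $q(a,b)=b$. Otherwise the two other edges at $b$ lead to vertices $b_+$ and $b_-$, in the directions $d\zeta$ and $d\zeta^{-1}$. Let $\lambda_+$ and $\lambda_-$ be the lengths of their branches. Then
\[
\zeta^{-1}q(b,b_+)+\zeta\,q(b,b_-)=(\zeta^{-1}+\zeta)\,b+(\lambda_++\lambda_-)\,d=b+(\lambda_++\lambda_-)\,d=q(a,b).
\]
This is Melzak's equilateral-point construction~\cite{Melzak}. The two smaller branches stop at disjoint sets of terminals, so the claim follows by induction.

Each terminal has either coefficient zero or one of six roots of unity. So all points $q(a,b)$ lie in an explicit set $Q$ of at most $7^n$ points. Now suppose that $P\subseteq\{0,\dots,U\}^2$. The sixth roots of unity are $\pm1$, $\pm\zeta$ and $\pm(\zeta-1)$. Hence $q(a,b)=\alpha+\beta\zeta$, where the real and imaginary parts of $\alpha$ and $\beta$ are integers of absolute value at most $nU$. In this case we may instead let $Q$ be the set of all such numbers, of which there are at most $(2nU+1)^4$.

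It remains to recover a Steiner point $x$ from its three branches. Its edges have directions $d\zeta^{2j}$ for $j=0,1,2$ and some unit vector $d$. So $Q$ contains the points $q_j=x+\lambda_j\,d\zeta^{2j}$, where $\lambda_j>0$ is the length of the $j$-th branch. Since $1+\zeta^{-2}+\zeta^{-4}=0$, we have
\[
w:=q_0+\zeta^{-2}q_1+\zeta^{-4}q_2=(\lambda_0+\lambda_1+\lambda_2)\,d\ne0 .
\]
Thus $x$ is the intersection point of the non-parallel lines $q_0+\mathbb{R}w$ and $q_1+\mathbb{R}\zeta^2w$. We let $X$ consist of $P$ and of this intersection point for every triple $(q_0,q_1,q_2)\in Q^3$ with $w\neq0$.
\end{proof}

\subsection{\textsc{Euclidean Steiner Tree}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For either set $X$ of Lemma~\ref{lem:candidates}, an optimal solution to \textsc{Discrete Steiner Tree} is a Steiner minimal tree.

Suppose that $\log U\le n$. As $n\le(U+1)^2$, the second set has $m=U^{O(1)}$ points. Theorem~\ref{thm:discrete} applies with $\Phi=2U$ and gives running time $2^{O(\sqrt{n\log U})}\cdot U^{O(1)}$. The last factor is absorbed, because $\log U\le\sqrt{n\log U}$.

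If $\log U>n$, run the Dreyfus--Wagner algorithm on the first set. This takes $2^{O(n)}$ time, which is Smith's bound, and $n\le\sqrt{n\log U}$.
\end{proof}

\subsection{Two consequences}

Without exact real arithmetic, the running time depends only polynomially on the number of correct bits in the output length.

\begin{corollary}\label{cor:bits}
Given $n$ terminals in $\{0,\dots,U\}^2$ and an integer $b\ge1$, a Turing machine can compute in $2^{O(\sqrt{n\log U})}\cdot b^{O(1)}$ time a tree connecting the terminals whose length exceeds the optimum by at most $2^{-b}$.
\end{corollary}

\begin{proof}
Each candidate is the intersection point of two lines defined over $\mathbb{Q}(\sqrt3)$. So its coordinates lie in this field and can be stored exactly with $O(\log(nU))$ bits. The tree $M$ and the regions are determined by algebraic tests of constant size on integers with $O(\log U)$ bits, so $\cF$ can be computed exactly.

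Give each segment a rational weight that is at least its length and exceeds it by at most $2^{-b}/(2n)$. Such weights can be computed in time polynomial in $b$ and $\log(nU)$ per segment. Run the algorithm of Theorem~\ref{thm:main} with these weights. By Remark~\ref{rem:weights}, the output has weight at most that of an optimal tree with fewer than $2n$ edges. Its length therefore exceeds the optimum by at most $2^{-b}$. Return a spanning tree of the component that contains the terminals.
\end{proof}

Finally, rounding gives a result for terminals with arbitrary coordinates.

\begin{corollary}
For $n$ terminals with arbitrary real coordinates and $0<\eps\le1$, a $(1+\eps)$-approximate Steiner tree can be computed in $2^{O(\sqrt{n\log(n/\eps)})}$ time on a real RAM.
\end{corollary}

\begin{proof}
Let $\Delta$ be the side length of a smallest axis-parallel square containing $P$. The optimum is at least $\Delta$. Put $U:=\lceil2n/\eps\rceil$ and lay a grid of spacing $\Delta/U$ on the square. Move every terminal to a nearest grid point, found by binary search. Solve the rounded instance by Theorem~\ref{thm:main}, and connect each terminal to its grid point. Rounding increases the optimum by at most $n\Delta/U$, and the connections add at most the same amount. The total error is at most $\eps\Delta$.
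\end{proof}

\section{Conclusion}

We have shown that Steiner minimal trees in the plane can be computed exactly in subexponential time when the terminals have integer coordinates of $o(n)$ bits. The following questions remain open.
\begin{itemize}
\item Is $\sqrt{n\log U}$ the right exponent over the whole range of $U$? For polynomially bounded coordinates, is $2^{O(\sqrt n)}$ time possible?
\item Can an exactly optimal tree be found in subexponential time on a Turing machine? Our algorithm reduces this to comparing sums of square roots.
\item What happens in dimension three and higher? Both the candidate set and the contraction argument rely on the plane.
\end{itemize}

\appendix
\section{Problem definitions}

\noindent\textsc{Euclidean Steiner Tree}\\
\textbf{Input:} A finite set $P\subset\mathbb{R}^2$.\\
\textbf{Output:} A tree of minimum total Euclidean length whose vertex set is a finite subset of $\mathbb{R}^2$ containing $P$.

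\medskip
\noindent\textsc{Discrete Steiner Tree}\\
\textbf{Input:} Finite sets $P\subseteq X\subset\mathbb{R}^2$.\\
\textbf{Output:} A tree of minimum total Euclidean length whose vertex set is a subset of $X$ containing $P$.

\end{document}
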